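\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HA}{H_{\mathscr{A}}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Opext}{Opext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The five-term sequence for Kac cohomology]{A short proof of the
five-term exact sequence for Kac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galindo and Morales on the spectral
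sequence and the five-term exact sequence for the Kac cohomology of a matched
pair of groups. We observe that the Kac complex comes from a free resolution
of the tensor product of two augmentation kernels. One dimension shift then
identifies Kac cohomology with Auslander relative cohomology, and one
adjunction gives the whole second page for a semidirect product. The argument
works for arbitrary groups and arbitrary coefficient modules.
\end{abstract}
\maketitle

\section{Introduction}

Many semisimple Hopf algebras are obtained as extensions of a group algebra
$kF$ by an algebra of functions $k^G$, where $F$ and $G$ are finite groups and
$k$ is a field. Such an extension determines an exact factorization
$\Sigma=FG$ of a third group. When the factorization is fixed, the extensions
are classified by an abelian group $\Opext(kF,k^G)$. This group is part of the
\emph{Kac cohomology}, the total cohomology of a double complex from which one
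row and one column have been deleted, see \cite{Kac,Mas97,Mas02}.

Galindo and Morales \cite{GM} identified $\Opext(kF,k^G)$ with the Auslander
relative cohomology group $\HA^3(\Sigma,X;k^\times)$, where
$X=\Sigma/G\sqcup\Sigma/F$, and described the first two pages of the spectral
sequence of the double complex. Their main theorem \cite[Theorem 4.2]{GM}
concerns the case in which $G$ is normal. It expresses the second page by
ordinary group cohomology and yields an exact sequence
\begin{equation}\label{five}
\begin{aligned}
0\to H^2(F,\widehat G)\to \Opext(kF,k^G)&\to \Der(F,H^2(G,k^\times))\\
&\xrightarrow{d_2} H^3(F,\widehat G)\to \HA^4(\Sigma,X;k^\times),
\end{aligned}
\end{equation}
where $\widehat G=\Hom(G,k^\times)$. Their proof extends the bar resolutions
of $F$ and $G$ to $\Sigma$ and applies Mackey's tensor product theorem. It then
attaches two further terms to the truncated complex, proves exactness at three
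places by diagram chasing, and finds the second page from explicit formulas
for the differentials.

Several other works are close to ours. The description of the Kac complex by a
tensor product of two resolutions is due to Masuoka \cite{Mas97,Mas02}. It was
extended to cocommutative Hopf algebras by Grunenfelder and Mastnak \cite{GrM},
who also discuss exact sequences for semidirect products that go back to Tahara
\cite{Tah}. Baaj, Skandalis and Vaes \cite[Sections 3 and 4]{BSV} write the
complex in homogeneous coordinates, as we shall do. They restore the deleted
row and column, compare the resulting complex with the cochains of $\Sigma$,
and describe Kac cohomology by a mapping cone. From this they deduce that it is
the cohomology of $\Sigma$ with suitable coefficients. More recently, Galindo
and Mora \cite{GMo} obtained by cocycle computations a related obstruction
sequence, for $G$ abelian and extensions that split as algebras.

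In this paper we neither complete the truncated complex nor restore its edges,
because it is a free resolution as it stands. It resolves
$\Lambda_{\Sigma/G}\otimes\Lambda_{\Sigma/F}$, where $\Lambda_Y$ denotes the
kernel of the augmentation $\Z Y\to\Z$. The link with relative cohomology is
then the elementary exact sequence
\[
0\to\Lambda_{\Sigma/G}\otimes\Lambda_{\Sigma/F}\to\Z\Sigma\to\Lambda_X\to0 .
\]
This replaces Proposition 3.5, Theorem 3.7 and Proposition 3.8 of \cite{GM}.
When $G$ is normal, we take $\Sigma$-invariants in two steps, first under $G$
and then under $F$, and this gives all the terms of the second page at once.
The proof of \eqref{five} thus consists of Lemma \ref{lem:syzygy}, the first
paragraph of the proof of Theorem \ref{thm:ext}, and the proof of Theorem
\ref{thm:main}. We assume only the classical description of extensions by
pairs of cocycles and textbook homological algebra.

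We also recover the statements of \cite{GM} about other relatively projective
resolutions. For these one has to fix the terms of degree zero. This condition
is not written in the arXiv version of \cite{GM}, whose numbering we follow. It
holds for all the resolutions used in the computations there, and Example
\ref{ex:needed} shows that it cannot be dropped.

Section \ref{sec:prelim} fixes the notation and presents the Kac complex. In
Section \ref{sec:relative} we identify its cohomology with an $\Ext$ group and
with Auslander relative cohomology. In Section \ref{sec:five} we determine the
pages of the spectral sequence and prove \eqref{five}. Section
\ref{sec:examples} contains two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard complexes and group cohomology}
All modules are left modules. Unadorned $\otimes$ and $\Hom$ are taken over
$\Z$ and carry the diagonal action.

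Let $\Gamma$ be a group and $Y$ a nonempty $\Gamma$-set. We write $\Lambda_Y$
for the kernel of the augmentation $\epsilon\colon\Z Y\to\Z$. The
\emph{normalized standard complex} $C(Y)$ (cf.\ \cite{Sna}) has in degree
$n\geq0$ the free abelian group on $Y^{n+1}$, modulo the tuples with two equal
consecutive entries. Its differential is
\[
\partial(y_0,\dots,y_n)=\sum_{i=0}^n(-1)^i(y_0,\dots,\widehat{y_i},\dots,y_n).
\]
Inserting a fixed $y\in Y$ as first entry is a contracting homotopy of
$C(Y)\to\Z$, and it commutes with the stabilizer of $y$.

For a chain complex $R=(R_n)_{n\ge0}$, let $R^+$ be the complex with
$R^+_n=R_{n+1}$ for $n\geq0$ and zero in negative degrees. Since
$C_0(Y)=\Z Y$, \emph{the complex $C(Y)^+$ is a resolution of $\Lambda_Y$}.

For $Y=\Gamma$ we get the normalized bar resolution, which is free. Given a
$\Gamma$-module $B$, we put
\begin{equation}\label{tilde}
\tH^{n+1}(\Gamma,B):=H^n\big(\Hom_\Gamma(C(\Gamma)^+,B)\big)=
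\begin{cases}\Der(\Gamma,B),&n=0,\\ H^{n+1}(\Gamma,B),&n\geq1.\end{cases}
\end{equation}

\subsection{Matched pairs of groups}
We regard a matched pair as a group $\Sigma=F\bowtie G$ with subgroups $F,G$
such that $\Sigma=FG$ and $F\cap G=\{e\}$. For $s\in G$ and $x\in F$, the
elements $s\rhd x\in F$ and $s\lhd x\in G$ are defined by
$sx=(s\rhd x)(s\lhd x)$. The action $\rhd$ is trivial exactly when $G$ is
normal. Throughout the paper,
\[
U=\Sigma/G,\qquad V=\Sigma/F,\qquad X=U\sqcup V .
\]
The map of $\Sigma$-sets
\begin{equation}\label{torsor}
\Sigma\to U\times V,\qquad g\mapsto(gG,gF),
\end{equation}
is bijective. It is injective because $F\cap G=\{e\}$. It is surjective because
$\Sigma$ is transitive on $U$ and, as $\Sigma=GF$, the stabilizer $G$ is
transitive on $V$.

The \emph{Kac complex} with coefficients in a $\Sigma$-module $A$ is the double
complex
\begin{equation}\label{kac}
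K^{p,q}=\Hom_\Sigma\big(C_{p+1}(U)\otimes C_{q+1}(V),A\big),\qquad p,q\geq0 .
\end{equation}
Its differentials $\delta_h$ and $\delta_v$ come from $C(U)$ and $C(V)$
respectively, and its total differential is $\delta_h+(-1)^p\delta_v$.

\subsection{Abelian extensions}
Whenever $\Opext$ appears, $F$ and $G$ are finite, $k$ is a field, and $\Sigma$
acts trivially on $k^\times$. Elsewhere the groups are arbitrary. Our starting
point, like that of \cite{GM}, is the classical isomorphism \cite{Kac,Mas02}
\begin{equation}\label{opext}
\Opext(kF,k^G)\cong H^1(\Tot K)\qquad\text{for }A=k^\times .
\end{equation}
The rest of this subsection only checks that \eqref{opext} agrees with the
usual formulation. In that formulation, extensions are given by pairs of
$k^\times$-valued functions $(\sigma,\tau)$ that are normalized (equal to $1$
if an argument is $e$) and satisfy
\begin{align*}
\sigma(s\lhd x;y,z)\,\sigma(s;x,yz)&=\sigma(s;xy,z)\,\sigma(s;x,y),\\
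\tau(r,s;t\rhd x)\,\tau(rs,t;x)&=\tau(r,st;x)\,\tau(s,t;x),\\
\frac{\sigma(s;t\rhd x,(t\lhd x)\rhd y)\,\sigma(t;x,y)}{\sigma(st;x,y)}
&=\frac{\tau(s,t;xy)}{\tau(s\lhd(t\rhd x),t\lhd x;y)\,\tau(s,t;x)}
\end{align*}
for $r,s,t\in G$ and $x,y,z\in F$. The group $\Opext(kF,k^G)$ is the group of
these pairs modulo those of the form
\[
\sigma(s;x,y)=\frac{\nu(s\lhd x;y)\,\nu(s;x)}{\nu(s;xy)},\qquad
\tau(s,t;x)=\frac{\nu(st;x)}{\nu(s;t\rhd x)\,\nu(t;x)},
\]
with $\nu$ normalized. By \eqref{torsor}, evaluation at
\[
(G,\,x_1G,\dots,x_1\cdots x_iG)\otimes
(F,\,s_1^{-1}F,\dots,(s_j\cdots s_1)^{-1}F)
\]
identifies $K^{i-1,j-1}$ with the normalized functions of
$(s_j,\dots,s_1;x_1,\dots,x_i)$. Since $s\cdot xG=(s\rhd x)G$ and
$x^{-1}\cdot s^{-1}F=(s\lhd x)^{-1}F$, the three equations read
$\delta_h\sigma=1$, $\delta_v\tau=1$ and $\delta_v\sigma=\delta_h(\tau^{-1})$,
and the trivial pairs are $(\delta_h\nu,(\delta_v\nu)^{-1})$. Hence
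$(\sigma,\tau)\mapsto(\sigma,\tau^{-1})$ induces \eqref{opext}.

\section{Kac cohomology and augmentation kernels}\label{sec:relative}

In this section we recall the two relative theories used in \cite{GM}, and then
we compute the cohomology of the Kac complex.

\subsection{Relative cohomology of groups}
The \emph{Auslander relative cohomology} of $(\Sigma,X)$ is
\[
\HA^n(\Sigma,X;A)=\Ext_\Sigma^{n-1}(\Lambda_X,A),\qquad n\geq1 .
\]

The second theory is needed only to deal with non-standard resolutions. Let $S$
be a subgroup of $\Sigma$. A $\Sigma$-module $M$ is \emph{relatively
$S$-projective} if it is a direct summand of a module induced from $S$, or
equivalently of $\Z[\Sigma/S]\otimes M$. A \emph{relatively $S$-projective
resolution} is a resolution by such modules that has an $S$-linear contracting
homotopy. By the comparison theorem \cite{Hoc}, any two such resolutions of the
same module are homotopy equivalent as complexes of $\Sigma$-modules. If $R$ is
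such a resolution of $\Z$, the \emph{Hochschild relative cohomology} is
$H^n(\Sigma,S;B)=H^n(\Hom_\Sigma(R,B))$.

One may take $R=C(\Sigma/S)$, since each of its terms is induced from the span
of the tuples with first entry $S$. As in \eqref{tilde}, we put
\[
\tH^{n+1}(\Sigma,S;B):=H^n\big(\Hom_\Sigma(C(\Sigma/S)^+,B)\big)=
\begin{cases}\Hom_\Sigma(\Lambda_{\Sigma/S},B),&n=0,\\
H^{n+1}(\Sigma,S;B),&n\geq1.\end{cases}
\]

\begin{definition}
An \emph{admissible pair} $(P,Q)$ consists of a relatively $G$-projective
resolution $P$ and a relatively $F$-projective resolution $Q$ of $\Z$, which
begin with the augmentations $P_0=\Z U\to\Z$ and $Q_0=\Z V\to\Z$. We write
$K(P,Q)$ for the double complex $\Hom_\Sigma(P^+\otimes Q^+,A)$.
\end{definition}

The standard pair $(C(U),C(V))$ is admissible and gives the Kac complex $K$.
For any admissible pair, $P^+$ is a relatively $G$-projective resolution of
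$\Lambda_U$, and $Q^+$ is a relatively $F$-projective resolution of
$\Lambda_V$. The comparison theorem therefore gives $\Sigma$-linear homotopy
equivalences
\begin{equation}\label{compare}
P^+\simeq C(U)^+,\qquad Q^+\simeq C(V)^+ .
\end{equation}

\subsection{Kac cohomology as an Ext group}

\begin{lemma}\label{lem:syzygy}
The map $\theta(a\otimes b)=\epsilon(b)a-\epsilon(a)b$ gives an exact sequence
of $\Sigma$-modules
\[
0\to\Lambda_U\otimes\Lambda_V\to\Z U\otimes\Z V\xrightarrow{\theta}
\Lambda_X\to0,
\]
whose middle term is free of rank one.
\end{lemma}

\begin{proof}
Fix $u\in U$ and $v\in V$. As abelian groups,
\begin{align*}
\Z U\otimes\Z V&=(\Lambda_U\otimes\Lambda_V)\oplus(\Lambda_U\otimes v)\oplus
(u\otimes\Lambda_V)\oplus\Z(u\otimes v),\\
\Lambda_X&=\Lambda_U\oplus\Lambda_V\oplus\Z(u-v).
\end{align*}
The $\Sigma$-linear map $\theta$ kills the first summand of the first line, and
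maps the other three isomorphically onto the three summands of the second line.
Finally, $\Z U\otimes\Z V\cong\Z\Sigma$ by \eqref{torsor}.
\end{proof}

The exactness is a familiar fact in topology. The map $\theta$ is the boundary
map of the complete bipartite graph on $U$ and $V$, and the description of its
kernel is the simplest case of the formula for the homology of a join
\cite{Mil}.

\begin{theorem}[{cf.\ \cite[Theorem 3.9]{GM}}]\label{thm:ext}
Let $\Sigma=F\bowtie G$, let $A$ be a $\Sigma$-module and let $(P,Q)$ be an
admissible pair. For $n\geq1$,
\[
H^n(\Tot K(P,Q))\cong\Ext^n_\Sigma(\Lambda_U\otimes\Lambda_V,A)\cong
\HA^{n+2}(\Sigma,X;A).
\]
In particular, $\Opext(kF,k^G)\cong\HA^3(\Sigma,X;k^\times)$.
\end{theorem}

\begin{proof}
Consider first the standard pair. The complexes $C(U)^+$ and $C(V)^+$ resolve
$\Lambda_U$ and $\Lambda_V$, and all the abelian groups involved are free. By
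the K\"unneth formula, $\Tot(C(U)^+\otimes C(V)^+)$ resolves
$\Lambda_U\otimes\Lambda_V$. Each $C_i(U)\otimes C_j(V)$ is a free
$\Sigma$-module: its $\Z$-basis of pairs of tuples is permuted by $\Sigma$, and
by \eqref{torsor} the action is already free on the pair of first entries. This
gives the first isomorphism. By Lemma \ref{lem:syzygy}, the connecting map
$\Ext^n_\Sigma(\Lambda_U\otimes\Lambda_V,A)\to\Ext_\Sigma^{n+1}(\Lambda_X,A)$
is bijective for $n\geq1$, which gives the second. The statement about $\Opext$
follows from \eqref{opext}.

For any other admissible pair, \eqref{compare} gives
$\Tot K(P,Q)\simeq\Tot K$, because tensor products of complexes and
$\Hom_\Sigma(-,A)$ preserve homotopy equivalences.
\end{proof}

\begin{corollary}[Kac's exact sequence \cite{Kac}]
There is a long exact sequence
\begin{align*}
\cdots&\to H^2(\Sigma,k^\times)\to H^2(F,k^\times)\oplus H^2(G,k^\times)
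\to\Opext(kF,k^G)\\
&\to H^3(\Sigma,k^\times)\to H^3(F,k^\times)\oplus H^3(G,k^\times)
\to\HA^4(\Sigma,X;k^\times)\to\cdots .
\end{align*}
\end{corollary}

\begin{proof}
Apply $\Ext_\Sigma(-,k^\times)$ to $0\to\Lambda_X\to\Z U\oplus\Z V\to\Z\to0$,
and use Shapiro's lemma and Theorem \ref{thm:ext}.
\end{proof}

\begin{remark}
The following complements are not needed later.
\begin{enumerate}
\item The proof of the first isomorphism also applies to $n=0$. The second
holds for $n=0$ if $\Sigma$ acts trivially on $A$. In that case every
$\Sigma$-map $\Z U\otimes\Z V\to A$ is constant on $U\times V$, so it vanishes
on $\Lambda_U\otimes\Lambda_V$.
\item Suppose that the terms of $P$ and $Q$ are free abelian groups. Then
$P_i\otimes Q_j$ is projective, being a summand of the free module
$(\Z U\otimes P_i)\otimes(\Z V\otimes Q_j)\cong\Z\Sigma\otimes P_i\otimes Q_j$.
Splicing $\Tot(P^+\otimes Q^+)$ with Lemma \ref{lem:syzygy} gives, up to sign,
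the projective resolution of $\Lambda_X$ in \cite[Proposition 3.8]{GM}.
\end{enumerate}
\end{remark}

\section{The spectral sequence and the five-term exact sequence}\label{sec:five}

A first quadrant double complex $M$ has a spectral sequence with
$E_1^{p,q}=H^q(M^{p,*})$ and $E_2^{p,q}=H^p(E_1^{*,q})$, which converges to the
cohomology of $\Tot M$. In low degrees it gives the exact sequence
\begin{equation}\label{lowdegree}
0\to E_2^{1,0}\to H^1(\Tot M)\to E_2^{0,1}\xrightarrow{d_2}E_2^{2,0}\to
H^2(\Tot M),
\end{equation}
see \cite[Chapter 5]{Wei}. We apply this to $M=K(P,Q)$.

\subsection{Arbitrary matched pairs}
The next result is \cite[Theorem 4.1]{GM}, with the shift of degrees caused by
the truncation written out. The roles of $F$ and $G$ in it can be exchanged,
since $\Sigma=GF$. The proof follows the one in \cite{GM}.

\begin{theorem}\label{thm:pages}
Let $\Sigma=F\bowtie G$, let $A$ be a $\Sigma$-module and let $(P,Q)$ be an
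admissible pair. Put $T^q=\tH^{q+1}(\Sigma,F;\Hom(-,A))$. The spectral sequence
of $K(P,Q)$ has
\[
E_1^{p,q}\cong T^q(P_{p+1}),\qquad E_2^{p,q}\cong H^p(T^q(P^+)),\qquad p,q\ge0.
\]
The first page is independent of $Q$, and the second is independent of both $P$
and $Q$.
\end{theorem}

\begin{proof}
The $p$-th column is $\Hom_\Sigma(Q^+,\Hom(P_{p+1},A))$. By \eqref{compare},
its $q$-th cohomology is $T^q(P_{p+1})$, naturally in $P_{p+1}$. This gives both
formulas. Since $T^q$ is additive, \eqref{compare} also gives
$T^q(P^+)\simeq T^q(C(U)^+)$.
\end{proof}

For $A=k^\times$, Theorems \ref{thm:ext} and \ref{thm:pages} describe all the
terms of \eqref{lowdegree} by relative cohomology, the second one being
$\Opext(kF,k^G)$.

\subsection{Semidirect products}
We now prove the main theorem. The case $A=k^\times$ is
\cite[Theorem 4.2]{GM}.

\begin{theorem}\label{thm:main}
Let $\Sigma=F\bowtie G$ with $\rhd$ trivial, and let $A$ be a $\Sigma$-module.
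The spectral sequence of the Kac complex, or of $K(P,Q)$ for any admissible
pair, has
\begin{equation}\label{E2}
E_2^{p,q}\cong\tH^{p+1}\big(F,\tH^{q+1}(G,A)\big),\qquad p,q\geq0 .
\end{equation}
In particular, for $A=k^\times$ and $p,q\geq1$,
\begin{align*}
E_2^{0,0}&\cong\Der(F,\widehat G),&
E_2^{0,q}&\cong\Der(F,H^{q+1}(G,k^\times)),\\
E_2^{p,0}&\cong H^{p+1}(F,\widehat G),&
E_2^{p,q}&\cong H^{p+1}(F,H^{q+1}(G,k^\times)),
\end{align*}
and \eqref{lowdegree} is the exact sequence \eqref{five}.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:pages} it is enough to treat the Kac complex. The subgroup
$G$ is normal and $\Sigma/G=F$. The bijection $s\mapsto sF$ identifies $V$ with
the set $G$, on which $G$ acts by translation and $F$ by conjugation. Hence
\[
N=\Hom_G(C(V)^+,A)
\]
is a complex of $F$-modules, and $H^q(N)=\tH^{q+1}(G,A)$ with the usual action
of $F$. On the other hand, $G$ acts trivially on $C(U)=C(F)$, so a $\Sigma$-map
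defined on $C_{p+1}(U)$ takes $G$-invariant values. We obtain an isomorphism of
double complexes
\[
K^{p,q}\cong\Hom_\Sigma\big(C_{p+1}(U),\Hom(C_{q+1}(V),A)\big)
=\Hom_F\big(C_{p+1}(F),N^q\big).
\]
The functor $\Hom_F(C_{p+1}(F),-)$ is exact, because $C_{p+1}(F)$ is free.
Therefore
\[
E_1^{*,q}\cong\Hom_F\big(C(F)^+,\tH^{q+1}(G,A)\big)
\]
as complexes, and taking cohomology gives \eqref{E2} by \eqref{tilde}.

For $A=k^\times$ we have $\tH^1(G,k^\times)=\widehat G$, so the four formulas
are instances of \eqref{E2}. They identify the first, third and fourth terms of
\eqref{lowdegree} with those of \eqref{five}. The second term is
$\Opext(kF,k^G)$ by \eqref{opext}, and the fifth is $\HA^4(\Sigma,X;k^\times)$
by Theorem \ref{thm:ext}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example explains why the terms of degree zero of an admissible pair
are prescribed.

\begin{example}\label{ex:needed}
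Let $F=\{e\}$, $\Sigma=G=\Z/2\times\Z/2$ and $A=\mathbb C^\times$. Then $U$ is a
point and $K=0$. Every $\Sigma$-module is relatively $G$-projective, so the
split sequence of trivial modules $0\to\Z\to\Z\oplus\Z\to\Z\to0$ is a
relatively $G$-projective resolution $P$ of $\Z$, with $P^+=\Z$ in degree zero.
For $Q=C(G)$, the double complex $\Hom_\Sigma(P^+\otimes Q^+,A)$ has the single
column $\Hom_G(C(G)^+,\mathbb C^\times)$. Its first total cohomology group and
its term $E_2^{0,1}$ both equal $H^2(G,\mathbb C^\times)\cong\Z/2$. Thus,
without admissibility, both the total cohomology and the second page depend on
the resolutions.

On the second page only the edges are affected. Indeed, one can run the proof
of Theorem \ref{thm:pages} with the equivalences $P\simeq C(U)$ and
$Q\simeq C(V)$, which always hold. This gives the same groups $E_2^{p,q}$ for
$p,q\geq1$ and arbitrary relatively projective resolutions.
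\end{example}

The second example shows that the module $\Lambda_U\otimes\Lambda_V$ can also
be used directly.

\begin{example}
Let $|F|=2$, and let $B$ be the group $k^\times$, on which $G$ acts trivially
and $\Sigma\setminus G$ acts by inversion. Then
\[
H^2(\Sigma,B)\cong\Opext(kF,k^G)\oplus\{a\in k^\times:a^2=1\}.
\]
Indeed, $\Lambda_U$ is the sign module of $\Sigma/G$, and tensoring with it is
an involutive autoequivalence of the category of $\Sigma$-modules. Theorem
\ref{thm:ext} therefore gives $\Opext(kF,k^G)\cong\Ext^1_\Sigma(\Lambda_V,B)$.
From $0\to\Lambda_V\to\Z V\to\Z\to0$ we get the exact sequence
\[
H^1(\Sigma,B)\to H^1(F,B)\to\Opext(kF,k^G)\to H^2(\Sigma,B)\to H^2(F,B).
\]
Inflation along $\Sigma\to F$ is a section of both restriction maps, and
$H^2(F,B)=B^F$ because the norm map of $F$ on $B$ is trivial. The formula
follows.
\end{example}

\end{document}
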